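\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}
\setlist[enumerate]{label=(\alph*),itemsep=.4ex,topsep=.4ex}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\oA}{\overline{A}}
\newcommand{\rk}{\operatorname{rk}}
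\newcommand{\maxrk}{\operatorname{maxrk}}
\newcommand{\ini}{\operatorname{in}}

\title{\textbf{Large Linear Anticodes in the Sum-Rank Metric}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Byrne, Gluesing-Luerssen and Ravagnani classified the linear anticodes of maximum dimension in the sum-rank metric. We determine exactly how far below the maximum this structure persists. For every field, every diameter $r$ and all block sizes, we find the largest dimension of a linear $r$-anticode that does not split along the blocks, of one that ceases to be an $r$-anticode over an extension field, and of one that lies in no direct sum of optimal rank-metric anticodes of total diameter $r$.
\end{abstract}

\section{Introduction}

The sum-rank metric on $\bigoplus_{i=1}^t\F^{n_i\times m_i}$ measures a tuple of matrices by adding up their ranks. A \emph{linear $r$-anticode} is a subspace whose elements all have sum-rank at most $r$. Such spaces yield upper bounds on the size of codes and underlie the theory of generalized weights \cite{BGR,CM,Rav}.

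The main theorem of Byrne, Gluesing-Luerssen and Ravagnani \cite[Theorem~3.1]{BGR} states that a linear $r$-anticode of maximum dimension is a direct sum of optimal rank-metric anticodes and an optimal Hamming-metric anticode. Camps Moreno et al.\ \cite{CM} sharpened the underlying bound to $\dim(A)\le\max_{X\in A}\sum_i m_i\rk(X_i)$ and classified the cases of equality. Both results concern spaces that meet a bound exactly. For a single block more is known: Atkinson and Lloyd \cite{AL}, Beasley \cite{Bea} and de Seguins Pazzis \cite{dSP1,dSP2} describe the spaces of bounded rank in a whole range of dimensions below the maximum.

With several blocks there is an additional obstacle. Over a finite field an anticode may fail to \emph{split}, meaning that the maximum ranks of its $t$ projections add up to more than $r$. In this note we find the largest dimension in which this happens. Above it, every anticode lies in a direct sum of rank-metric anticodes of total diameter $r$. We also find the largest dimension of an $r$-anticode that is not \emph{absolute}, that is, whose span over the algebraic closure is no longer an $r$-anticode.

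For instance, take $t\ge2$ blocks of size $n\times m$ over $\F_q$, where $n\le m$ and $q\le r<tn$. The optimal linear anticodes have dimension $mr$. Writing $q+1=an+b$ with $0\le b<n$, the largest non-split ones have dimension
\[
 m(r-q)+2+\begin{cases}a\binom n2+\binom b2&\text{if }n\le q,\\[.5ex] \binom q2&\text{if }n>q.\end{cases}
\]
This is below $mr$ by at least $\frac12(q-1)(m+1)-1$.

Section~\ref{S-Prelim} collects definitions and known results. In Section~\ref{S-Main} we state and prove the main result, Theorem~\ref{T-Main}. As in Meshulam's work \cite{Mes} and in \cite{BGR}, we pass to leading terms and study matchings. Degenerating a matrix space by a torus is a standard tool for nilpotent spaces \cite{DKK}, and our count of positions resembles the combinatorial proof of Gerstenhaber's theorem in \cite{BC}. The binomial coefficients in our bounds are those familiar from that theorem and from Atkinson's extension of it \cite{Atk}. To obtain exact values we carry a general pencil through the degeneration and choose a matching with as few linear dependencies as possible.

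In Section~\ref{S-Cons} we derive a sharp stability statement for the bound of \cite{CM}, recover the classification of \cite{BGR}, and give examples.

\section{Linear Anticodes}\label{S-Prelim}

Let $\F$ be a field with algebraic closure $\K$. Fix positive integers $n_i\le m_i$ for $i\in[t]=\{1,\ldots,t\}$, where $m_1\ge\cdots\ge m_t$. Put
\[
 \Pi=\bigoplus_{i=1}^t\F^{n_i\times m_i},\qquad N=n_1+\cdots+n_t,
\]
and let $\pi_i$ be the projection onto the $i$-th block. For a subspace $A\le\Pi$ we denote by $\oA$ its span in $\bigoplus_i\K^{n_i\times m_i}$. The largest rank in a matrix space $V$ is written $\maxrk(V)$.

A \textbf{profile} is an integer vector $k=(k_1,\ldots,k_t)$ with $0\le k_i\le n_i$. Profiles are compared entrywise. We write $|k|=\sum_ik_i$, let $e_i$ be the $i$-th unit vector, and let $\mU_r$ be the set of profiles with $|k|=r$. A space \textbf{reaches} $k$ if it has an element $X$ with $\rk(X_i)\ge k_i$ for all $i$. A \textbf{$k$-minor} is a polynomial on $\oA$ of the form
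\[
 X\longmapsto\prod_{i=1}^t\det(P_iX_iQ_i),\qquad P_i\in\K^{k_i\times n_i},\quad Q_i\in\K^{m_i\times k_i}.
\]
Thus $\oA$ reaches $k$ if and only if some $k$-minor is nonzero, and $A$ reaches $k$ if and only if some $k$-minor is nonzero at a point of $A$. Since a product of nonzero polynomials is nonzero,
\begin{equation}\label{e-generic}
 \oA\text{ reaches }\big(\maxrk(\pi_1(\oA)),\ldots,\maxrk(\pi_t(\oA))\big).
\end{equation}

Let $0\le r\le N$. A \textbf{linear $r$-anticode} is a subspace $A\le\Pi$ with $\sum_i\rk(X_i)\le r$ for all $X\in A$. By \cite[Theorem~2.2]{BGR} its dimension is at most
\[
 K_r=\max\Big\{\sum_{i=1}^t m_iu_i\ \Big|\ u\in\mU_r\Big\},
\]
and it is called \textbf{optimal} if equality holds. We need the following facts about a single block.

\begin{theorem}\label{T-One}
Let $0\le u\le n\le m$ and let $V\le\F^{n\times m}$ be a linear $u$-anticode.
\begin{enumerate}
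\item (\cite{Mes}; see also \cite[Section~2]{BGR}) We have $\dim(V)\le mu$. Equality holds if and only if $V$ consists of all matrices with column space in a fixed $u$-dimensional subspace, or $n=m$ and $V$ is the transpose of such a space.
\item (\cite[Theorems 4 and 6]{dSP1}) If $0<u<n$ and $\dim(V)>mu-(m-n+u-1)$, then $V$ lies in an optimal $u$-anticode.
\item (Schur; see \cite[Section~1.1]{dSP1}) If $u=1$, then the nonzero matrices in $V$ have a common column space or a common row space.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{L-Coset}
Let $\F$ be finite. Every coset of a subspace $U\le\Pi$ contains an element $Y$ with $\sum_im_i\rk(Y_i)\ge\dim(U)$.
\end{lemma}

\begin{proof}
For $t=1$ this is due to de Seguins Pazzis \cite{dSP0}; see also \cite[Theorem~2.5]{CM}. In general we argue as in \cite[Theorem~3.1]{CM}. Let $U^i$ consist of the elements of $U$ that vanish in the first $i-1$ blocks. Adding suitable elements of $U^1,\ldots,U^t$ in this order, we achieve $m_i\rk(Y_i)\ge\dim(\pi_i(U^i))$ for all $i$. These dimensions add up to $\dim(U)$.
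\end{proof}

\begin{definition}
A linear $r$-anticode $A\le\Pi$ is
\begin{enumerate}
\item \textbf{split} if $A\le A_1\oplus\cdots\oplus A_t$ for some $u\in\mU_r$ and linear $u_i$-anticodes $A_i\le\F^{n_i\times m_i}$, or equivalently if $\sum_i\maxrk(\pi_i(A))\le r$;
\item \textbf{absolute} if $\oA$ is an $r$-anticode;
\item \textbf{standard} if (a) holds with all $A_i$ optimal.
\end{enumerate}
\end{definition}

Standard anticodes are absolute by Theorem~\ref{T-One}(a), and absolute anticodes are split by \eqref{e-generic}. Over an infinite field every linear anticode is absolute, because a polynomial that vanishes on $A$ is zero.

\section{The Exact Dimension Thresholds}\label{S-Main}

For profiles $u,v$ set
\[
 \varphi(u,v)=2+\sum_{i=1}^t\Big(m_iu_i+\binom{v_i}2\Big).
\]
If $\F=\F_q$, let $\mV_r$ be the set of pairs $(u,v)\in\mU_{r-q}\times\mU_{q+1}$ for which $u+v$ is a profile. It is non-empty precisely when $q\le r<N$. If $\F$ is infinite, let $\mV_r=\emptyset$. With the convention $\max\emptyset=-\infty$, define
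\begin{align*}
 S_r&=\max\{\varphi(u,v)\mid(u,v)\in\mV_r,\ v_i\le q\text{ for all }i\},\\
 L_r&=\max\{\varphi(u,v)\mid(u,v)\in\mV_r\},\\
 H_r&=\max\Big\{\sum_{i=1}^tm_iu_i-(m_c-n_c+u_c-1)\ \Big|\ \begin{array}{l}u\in\mU_r,\ c\in[t],\ 0<u_c<n_c,\\ m_c-n_c+u_c\ge2\end{array}\Big\}.
\end{align*}

\begin{theorem}\label{T-Main}
Let $\F$ be any field and $0\le r\le N$. The largest dimension of a linear $r$-anticode in $\Pi$ that is
\begin{enumerate}
\item not split equals $S_r$;
\item not absolute equals $L_r$;
\item not standard equals $\max\{L_r,H_r\}$.
\end{enumerate}
The value $-\infty$ means that there is no such anticode.
\end{theorem}

Until the proof of Theorem~\ref{T-Main} at the end of this section we let $\F=\F_q$. We begin with the extremal spaces. They generalize Meshulam's $3\times3$ example over $\F_2$ \cite{Mes}, the $4\times4$ example over $\F_3$ in \cite{dSP2}, and the diagonal pencil in \cite[Example~13]{Dra}.

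\begin{example}\label{E-Ext}
Let $(u,v)\in\mV_r$. Distribute the $q+1$ linear forms $y$ and $x-cy$, $c\in\F_q$, among the blocks so that block $i$ receives $v_i$ of them. Let $A(u,v)$ be the space of all tuples with blocks
\[
 X_i=\begin{pmatrix}R_i\ \ \ 0\\ Y_i\\ 0\end{pmatrix}.
\]
Here $Y_i\in\F_q^{u_i\times m_i}$ is arbitrary, and $R_i$ is a lower triangular $v_i\times v_i$ matrix with arbitrary entries below the diagonal. The diagonal of $R_i$ carries the forms of block $i$, evaluated at a point $(x,y)\in\F_q^2$ common to all blocks.

This space has dimension $\varphi(u,v)$. One of the forms vanishes at each point of $\F_q^2$, so every element has sum-rank at most $|u+v|-1=r$. None of them vanishes at $(\xi,1)$ for $\xi\in\K\setminus\F_q$, so $A(u,v)$ is not absolute. If $v_i\le q$ for all $i$, then the $i$-th projection has maximum rank $u_i+v_i$, and $A(u,v)$ is not split.
\end{example}

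The field size enters the upper bounds through the following lemma, whose first part is a form of the Combinatorial Nullstellensatz \cite{Alon}. Let $\fa=(x_1^q,\ldots,x_d^q)\subseteq\K[x_1,\ldots,x_d]$. This ideal is generated by the $q$-th powers of all linear forms, so it does not depend on the choice of linear coordinates. The \textbf{nullity} of a finite family of linear forms is its size minus the dimension of its span.

\begin{lemma}\label{L-Frob}
\begin{enumerate}
\item A homogeneous polynomial that vanishes on $\F_q^d$ belongs to $\fa$.
\item The product of a family of nonzero linear forms of nullity at most $q-2$ does not belong to~$\fa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $f$ have degree $e$. Replacing $x_s^q$ by $x_s$ as often as possible gives a polynomial that vanishes on $\F_q^d$ and has all partial degrees below $q$. It is therefore zero. Its part of degree $e$ consists of the terms of $f$ outside $\fa$.

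(b) Choose coordinates that include a maximal independent subfamily. Every partial degree of the product is then at most $1+(q-2)$.
\end{proof}

Next we introduce the spaces to which an anticode will be degenerated. A \textbf{position} is a triple $p=(i,a,b)$, standing for row $a$ and column $b$ of block $i$.

\begin{definition}
Let $\Delta$ be a set of diagonal positions $(i,a,a)$, and let $E$ be a set of positions disjoint from $\Delta$. A \textbf{pattern} is a space
\[
 B=T\oplus\K^E\le\bigoplus_{i=1}^t\K^{n_i\times m_i},
\]
where $T\le\K^\Delta$ contains the all-one vector. Let $\ell_p$ be the linear form on $B$ given by the entry at $p$. It is nonzero if and only if $p\in\Delta\cup E$.

A \textbf{matching} is a set $M\subseteq\Delta\cup E$ with at most one position in each row and each column of each block. Let $M_i$ be its part in block $i$. The \textbf{profile} of $M$ is $(|M_1|,\ldots,|M_t|)$, and $\nu(M)$ denotes the nullity of $(\ell_p)_{p\in M}$. The \textbf{core} $M^*$ is the set of $p\in M$ for which $\ell_p$ lies in the span of the other forms of $M$. We call $M$ \textbf{redundant} if
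\[
 \nu(M)\ge q-1\quad\text{and}\quad|M^*|\ge q+1.
\]
\end{definition}

Note that $M^*\subseteq\Delta$ and $\nu(M)=\nu(M\cap\Delta)=\nu(M^*)$. A matching that contains a redundant matching is redundant.

\begin{lemma}\label{L-Count}
Let $B$ be a pattern and $\rho$ a profile with $\dim(\pi_i(B))\le m_i\rho_i$ for all $i$. Let $\mN$ be an upward closed subset of $\{k\mid k\le\rho\}$. Suppose that matchings with profile in $\mN$ exist and are all redundant. Then there are a matching with profile $k\in\mN$ and a profile $v\le k$ with $|v|=q+1$ such that
\begin{enumerate}
\item $k-e_i\notin\mN$ whenever $v_i>0$;
\item $\dim(B)\le\varphi(k-v,v)$;
\item if $v=(q+1)e_c$ for some $c$, then $\dim(\pi_c(B))\le m_c(k_c-q-1)+\binom{q+1}2+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\nu'(M)=\sum_i\nu(M_i)$. Among the matchings with profile in $\mN$, choose $M$ so that
\begin{equation}\label{e-choice}
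 \big(\nu'(M),\ \nu(M),\ -|M|,\ |M\cap\Delta|\big)
\end{equation}
is lexicographically smallest. Let $k$ and $j$ be the profiles of $M$ and $M\cap\Delta$. Let $v$ be the profile of a $(q+1)$-subset of $M^*$, chosen to meet at least two blocks if $M^*$ does. Then $v\le j\le k$. Deleting an element of $M^*$ lowers $\nu$ and does not raise $\nu'$, which gives (a).

We prove (b) and (c) together, taking $\mI=[t]$ for (b) and $\mI=\{c\}$ for (c). In both cases $M^*$ lies in the blocks indexed by $\mI$, and we have to bound the dimension $d$ of the span of all forms $\ell_p$ in these blocks.

Call a position \emph{inner}, \emph{border} or \emph{outer} according as both, one or neither of its row and its column meet $M$. Let $\mZ$ be the set of $i\in\mI$ with $k_i=\rho_i$ and $M_i\cap M^*=\emptyset$. Let $W$ be spanned by all forms in the blocks of $\mZ$ and by the forms at the inner positions of the blocks of $\mI\setminus\mZ$.

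\begin{claim}\label{clA}
Let $p=(i,a,a)\in M\cap\Delta$. The forms at the border positions in the row and column of $p$ are zero. For every other $p'=(i,a',b')\in M_i$, at least one of the forms at $(i,a,b')$ and $(i,a',a)$ is zero.
\end{claim}

\begin{proof}
All these positions are off the diagonal, so those with a nonzero form lie in $E$. If the claim fails, we can replace $p$ by a border position in $E$, or replace $p,p'$ by $(i,a,b'),(i,a',a)\in E$. This keeps the profile and turns $M\cap\Delta$ into a proper subset, contradicting the minimality of \eqref{e-choice}.
\end{proof}

\begin{claim}\label{clB}
Let $i\in\mI\setminus\mZ$. The forms at the outer positions of block $i$ lie in $W$. For $p\in M_i\cap E$, the forms at the border positions in the row and column of $p$ span a space of dimension at most $m_i-k_i$ modulo $W$.
\end{claim}

\begin{proof}
Consider two ways of enlarging $M$ in block $i$:
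\begin{enumerate}[label=(\roman*)]
\item add an outer position whose form is not in $W$;
\item replace $p$ by a border position in its row and one in its column, whose forms are independent modulo $W$.
\end{enumerate}
Either gives a matching $M'\supseteq M^*$ of profile $k+e_i$ with $\nu'(M')=\nu'(M)$. We show that neither is possible.

If $\mI=\{c\}$, deleting an element of $M^*$ from $M'$ restores the profile $k$ and lowers $\nu'$, a contradiction. If $\mI=[t]$, we also have $\nu(M')=\nu(M)$. For $k_i<\rho_i$ the matching $M'$ itself then contradicts the choice of $M$. For $k_i=\rho_i$ block $i$ meets $M^*$, since $i\notin\mZ$. Deleting such an element from $M'$ restores the profile $k$, lowers $\nu$ and does not raise $\nu'$, again a contradiction.

The impossibility of (i) is the first assertion. For the second, let $R$ and $C$ be the spans modulo $W$ of the border forms in the row and in the column of $p$. Both have dimension at most $m_i-k_i$. Since (ii) is impossible, one of them is zero or they are the same line.
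\end{proof}

There are $\sum_{l=1}^{j_i}(k_i-l)$ two-element subsets of $M_i$ that meet $\Delta$. By Claim~\ref{clA} each gives an inner position with zero form, and distinct subsets give distinct positions. The forms of $M^*$ sit at inner positions outside the blocks of $\mZ$ and have nullity $\nu(M)$. Hence
\[
 \dim(W)\le\sum_{i\in\mZ}m_ik_i+\sum_{i\in\mI\setminus\mZ}\Big(k_i^2-\sum_{l=1}^{j_i}(k_i-l)\Big)-\nu(M).
\]
By the two claims, the remaining positions of a block $i\in\mI\setminus\mZ$ contribute at most $(k_i-j_i)(m_i-k_i)$ further dimensions. Therefore
\[
 d\le\sum_{i\in\mI}m_ik_i-\sum_{i\in\mI\setminus\mZ}\sum_{l=1}^{j_i}(m_i-l)-\nu(M).
\]
The terms $m_i-l$ are non-negative, $v\le j$ is supported on $\mI\setminus\mZ$, and $\nu(M)\ge q-1=|v|-2$. We conclude that
\[
 d\le\sum_{i\in\mI}\Big(m_ik_i-\sum_{l=1}^{v_i}(m_i-l)-v_i\Big)+2
  =\sum_{i\in\mI}\Big(m_i(k_i-v_i)+\binom{v_i}2\Big)+2 .\qedhere
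\]
\end{proof}

We now produce patterns to which Lemma~\ref{L-Count} applies.

\begin{notation}\label{N-Setup}
Let $A\le\Pi$, let $\rho$ be a profile, and let $\mN$ be the set of profiles $k\le\rho$ that $A$ does not reach. Suppose that $\oA$ reaches some profile in $\mN$. We choose $h\in\mN$, a nonzero $h$-minor $D$, and $I,J\in\oA$ with $D(I)\ne0$, as follows.

\smallskip\noindent\underline{Case I}: Some nonzero minor with profile in $\mN$ is not divisible by the $q$-th power of any nonconstant polynomial. Let $D$ be such a minor, and let $G$ be the product of its distinct irreducible factors. As $\K$ is perfect, each factor has a nonzero partial derivative. We can thus pick $I$ so that $D(I)\neq0$ and no factor has zero derivative in the direction $I$. For $Y$ in a complement of $\K I$, the polynomial $G(Y-zI)$ in $z$ has constant leading coefficient and is a product of distinct separable irreducible polynomials over $\K(Y)$. Its discriminant is therefore nonzero at some point $Y=J$. Then
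\begin{equation}\label{e-roots}
 \text{every root of }D(J-zI)\in\K[z]\text{ has multiplicity less than }q.
\end{equation}

\noindent\underline{Case II}: There is no such minor. Take any nonzero minor $D$ with profile $h\in\mN$, any $I$ with $D(I)\neq0$, and $J=I$.

\smallskip
Now change bases over $\K$ in each block; this affects neither ranks nor the set of $k$-minors. We arrange that $D$ is, up to a scalar, the product of the determinants of the upper left $h_i\times h_i$ corners, that these corners of $I$ are identity matrices, and that those of $J$ are lower triangular. Put $\Delta_0=\{(i,a,a)\mid a\le h_i\}$. The entries of $J$ on $\Delta_0$ are then the roots of $D(J-zI)$.

A real \textbf{weight} $\omega(i,a,b)=\alpha_{i,a}+\beta_{i,b}$ on the positions is \textbf{admissible} if
\begin{enumerate}[label=(\roman*)]
\item the positions of weight zero form a non-empty subset $\Delta$ of $\Delta_0$;
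\item the other positions have pairwise distinct weights;
\item $I$ and $J$ vanish at all positions of positive weight.
\end{enumerate}
For $X\neq0$ let $X^\circ$ be the nonzero homogeneous component of $X$ of largest weight. Let $B_\omega$ be the span of all $X^\circ$ with $0\ne X\in\oA$.
\end{notation}

\begin{lemma}\label{L-Degen}
Let $\omega$ be admissible.
\begin{enumerate}
\item $B_\omega$ is a pattern with diagonal set $\Delta$. A position $p\notin\Delta$ lies in $E$ if and only if some element of $\oA$ is nonzero at $p$ and zero at all heavier positions. Moreover, $\dim(B_\omega)=\dim(A)$ and $\dim(\pi_i(B_\omega))\le\dim(\pi_i(A))$ for all $i$.
\item $A$ reaches the profile of every matching $M$ with $\nu(M)\le q-2$.
\item Every matching with profile in $\mN$ is redundant.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The space $B_\omega$ is the graded space associated with the filtration of $\oA$ by weight. This gives its dimension, the decomposition $T\oplus\K^E$, and the description of $E$. By (iii), $T$ contains the restrictions of $I$ and $J$ to $\Delta$, and the first of these is the all-one vector. Finally, $\pi_i(X^\circ)$ is zero or equals $\pi_i(X)^\circ$. So $\pi_i(B_\omega)$ lies in the graded space associated with $\pi_i(\oA)$.

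(b) Choose a basis $Y_1,\ldots,Y_d$ of $\oA$ such that the $Y_s^\circ$ form a basis of $B_\omega$. These bases identify the polynomials on both spaces with $\K[x_1,\ldots,x_d]$. Give $x_s$ the negative of the weight of $Y_s^\circ$, and write $\ini(f)$ for the part of largest weight of a polynomial $f$. The map $\ini$ is multiplicative and preserves the monomial ideal $\fa$.

The entry of $\sum_sx_sY_s$ at $p$ is $\ell_p$, which has weight $-\omega(p)$, plus terms of weight less than $-\omega(p)$. Let $M$ be any matching. Let $D_M$ be the minor on $\oA$ given by the rows and columns of $M$, and let $D_M^\circ$ be the same minor on $B_\omega$. Since $\omega(i,a,b)=\alpha_{i,a}+\beta_{i,b}$, the total weight of the positions is the same for all terms of the Leibniz expansion. Hence $\ini(D_M)=D_M^\circ$, provided that $D_M^\circ\ne0$.

Write $\K[x_1,\ldots,x_d]=R[\ell_p\mid p\in E]$, where $R$ is the algebra generated by the $\ell_p$ with $p\in\Delta$. The $\ell_p$ with $p\in E$ are independent variables over $R$. Each row contains at most one position of $\Delta$, so
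\begin{equation}\label{e-coeff}
 \text{the coefficient of }\prod_{p\in M\cap E}\ell_p\text{ in }D_M^\circ\text{ equals }\pm\prod_{p\in M\cap\Delta}\ell_p .
\end{equation}
In particular $D_M^\circ\neq0$. Note also that for a polynomial in $\fa$, the coefficient of this squarefree monomial is again in $\fa$.

If $A$ does not reach the profile of $M$, then $D_M$ vanishes on $A$. By Lemma~\ref{L-Frob}(a) it lies in $\fa$, and hence so do $D_M^\circ$ and the coefficient \eqref{e-coeff}. Lemma~\ref{L-Frob}(b) now gives $\nu(M)\ge q-1$.

(c) Let $M$ have profile in $\mN$. By (b) we have $\nu(M^*)\ge q-1$. If $M$ is not redundant, then $M^*$ must consist of exactly $q$ positions whose forms are proportional. These forms take the value $1$ at the all-one vector, so they are all equal, say to $\ell$. In Case~I this means that $q$ entries of $J$ on $\Delta$ coincide, contrary to \eqref{e-roots}.

In Case~II we can write $D_M=G^qH$ with $G,H$ homogeneous and $G$ nonconstant. Then $GH$ vanishes on $A$ as well, so $\ini(G)\ini(H)\in\fa$. The polynomial $D_M^\circ=\ini(G)^q\ini(H)$ has degree at most one in each $\ell_p$ with $p\in E$, which forces $\ini(G)\in R$. By \eqref{e-coeff}, $\ini(G)^q$ divides
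\[
 \ell^q\prod_{p\in(M\cap\Delta)\setminus M^*}\ell_p .
\]
Here $\ell$ and the displayed $\ell_p$ are linearly independent, so $\ini(G)$ is a scalar multiple of $\ell$. The coefficient of $\prod_{p\in M\cap E}\ell_p$ in $\ini(G)\ini(H)$ is thus a product of independent linear forms. This contradicts Lemma~\ref{L-Frob}(b).
\end{proof}

The upper bounds in Theorem~\ref{T-Main} rest on the following result.

\begin{theorem}\label{T-Tech}
Let $\F=\F_q$ and $A\le\Pi$. In each of the following situations there are profiles $v\le k$ with $|v|=q+1$ and $\dim(A)\le\varphi(k-v,v)$.
\begin{enumerate}
\item $\oA$ reaches a profile that $A$ does not reach. Here we can arrange that $A$ reaches $k-e_i$ for all $i$ with $v_i>0$.
\item $A$ does not reach $\big(\maxrk(\pi_1(A)),\ldots,\maxrk(\pi_t(A))\big)$. Here we can arrange that all entries of $v$ are at most $q$ and that $A$ reaches $k-e_i$ for some $i$.
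\end{enumerate}
\end{theorem}

\begin{proof}
Put $\rho_i=n_i$ in (a) and $\rho_i=\maxrk(\pi_i(A))$ in (b). Notation~\ref{N-Setup} applies, in (b) because of \eqref{e-generic}. By Theorem~\ref{T-One}(a) we have $\dim(\pi_i(A))\le m_i\rho_i$. Choose real numbers
\[
 1>\alpha_{i,1}>\cdots>\alpha_{i,h_i}>0\qquad\text{and}\qquad\alpha_{i,a},\,\beta_{i,b}<-1\ \text{ for }a,b>h_i,
\]
all linearly independent over $\mathbb Q$, and put $\beta_{i,a}=-\alpha_{i,a}$ for $a\le h_i$. The resulting weight $\omega$ is positive only above the diagonal within the corners. It is admissible with $\Delta=\Delta_0$, and $\Delta_0$ is a matching of profile $h\in\mN$.

By Lemma~\ref{L-Degen} we may apply Lemma~\ref{L-Count} to $B_\omega$. Let $k$ and $v$ be the profiles it provides. This proves (a), and it proves (b) unless $v=(q+1)e_c$ for some block $c$. We assume from now on that we are in this remaining case of (b). Lemma~\ref{L-Count}(c) gives
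\begin{equation}\label{e-dstar}
 \dim(\pi_c(B_\omega))\le d^*:=m_c(k_c-q-1)+\binom{q+1}2+2 .
\end{equation}

\begin{claim}\label{clC}
$A$ reaches a profile $w$ with $w_c=k_c$ and $\dim(A)\le d^*+1+\sum_{i\ne c}m_iw_i$.
\end{claim}

\begin{proof}
Suppose first that $\dim(\pi_c(A))\le d^*+1$. Since $k_c\le\rho_c$, there is $X\in A$ with $\rk(X_c)\ge k_c$. The claim follows by applying Lemma~\ref{L-Coset} to $X+(A\cap\ker\pi_c)$ in the blocks other than $c$.

Now suppose that $\dim(\pi_c(A))>d^*+1$. We move dimensions into block $c$ by lowering the weights of the other blocks. For $\tau\ge0$ let $\omega_\tau$ agree with $\omega$ on block $c$, and put
\[
 \omega_\tau(i,a,b)=\omega(i,a,b)-\varepsilon_{i,b}-\tau\qquad\text{for }i\ne c.
\]
Here the numbers $\varepsilon_{i,b}>0$, together with the numbers chosen above, are linearly independent over $\mathbb Q$. We take them so small that $\omega_0$ retains all strict inequalities between values of $\omega$.

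The weight $\omega_\tau$ is admissible, with $\Delta$ the part of $\Delta_0$ in block $c$, except at finitely many values $\tau>0$ where a position outside block $c$ ties with a position inside. By linear independence, only one outside position is involved at each such value. For all other $\tau$ we have
\[
 B_{\omega_\tau}=V_\tau\oplus\K^{E_\tau},
\]
where $V_\tau$ is a pattern in block $c$ and $E_\tau$ is a set of positions outside block $c$.

By the description of $E$ in Lemma~\ref{L-Degen}(a), only the one position involved can enter or leave $E_\tau$ at an exceptional value. Thus $\dim(V_\tau)=\dim(A)-|E_\tau|$ changes in steps of at most one. We have $V_0=\pi_c(B_\omega)$, whereas $\dim(V_\tau)=\dim(\pi_c(A))$ for large $\tau$. By \eqref{e-dstar} we can fix $\tau$ with $\dim(V_\tau)=d^*+1$. For a position in block $c$, the set of heavier positions only shrinks as $\tau$ grows. Hence every matching of $V_0$ is one of $V_\tau$, and so $V_\tau$ has a matching of size $k_c$.

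Let $M'$ be a largest matching in $E_\tau$. Put $w_i=|M'_i|$ for $i\ne c$ and $w_c=k_c$. By K\H onig's theorem the part of $E_\tau$ in block $i$ is covered by $w_i$ rows and columns. So $|E_\tau|\le\sum_{i\neq c}m_iw_i$, which is the required inequality. Since $\nu(M')=0$, Lemma~\ref{L-Degen}(b) shows that $w\le\rho$.

Suppose that $A$ does not reach $w$, so that $w\in\mN$. For each matching $M$ of size $k_c$ in $V_\tau$, Lemma~\ref{L-Degen}(c) says that $M\cup M'$ is redundant, and hence so is $M$. All larger matchings of $V_\tau$ are then redundant too. Apply Lemma~\ref{L-Count} to the one-block pattern $V_\tau$, with $n_c$ and $\{k_c,\ldots,n_c\}$ in place of $\rho$ and $\mN$. By its part (a) the matching obtained has size $k_c$, and its part (b) gives $\dim(V_\tau)\le d^*$, a contradiction.
\end{proof}

As $A$ reaches $w$ but not $k$, we have $w_i<k_i$ for some $i\ne c$. Put $k'=w+e_i$ and $v'=qe_c+e_i$. Since $m_c\ge k_c\ge q+1$, Claim~\ref{clC} yields
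\[
 \varphi(k'-v',v')=d^*+(m_c-q)+\sum_{l\ne c}m_lw_l\ \ge\ \dim(A).
\]
Thus $k'$ and $v'$ satisfy (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Main}]
Over an infinite field, (a) and (b) hold because every linear anticode is absolute. Let $\F=\F_q$. The lower bounds in (a) and (b) come from Example~\ref{E-Ext}.

If an $r$-anticode $A$ is not absolute, then $r<N$ and Theorem~\ref{T-Tech}(a) applies. As $A$ reaches some $k-e_i$, we have $|k|\le r+1$. Enlarging $k$ to a profile in $\mU_{r+1}$ only increases $\varphi(k-v,v)$, and afterwards $(k-v,v)\in\mV_r$. Hence $\dim(A)\le L_r$. If $A$ is not split, the same argument with Theorem~\ref{T-Tech}(b) gives $\dim(A)\le S_r$.

For (c), let $\F$ be arbitrary and let $A$ be a non-standard $r$-anticode with $\dim(A)>L_r$. By (b) it is absolute, so there is $u\in\mU_r$ such that every $\pi_i(A)$ is a $u_i$-anticode. Some $\pi_c(A)$ lies in no optimal $u_c$-anticode. This requires $0<u_c<n_c$, and also $m_c-n_c+u_c\ge2$ by Theorem~\ref{T-One}(c). Parts (a) and (b) of that theorem now give $\dim(A)\le\sum_i\dim(\pi_i(A))\le H_r$.

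Conversely, the spaces in Example~\ref{E-Ext} are not standard, so it remains to attain $H_r$. Take $u$ and $c$ as in its definition. For $i\ne c$ let $A_i$ be an optimal $u_i$-anticode. Let $A_c$ consist of the matrices supported on the first $u_c-1$ rows and the first column. It has maximum rank $u_c$ and dimension $m_cu_c-(m_c-n_c+u_c-1)$. The columns of its matrices span $\F^{n_c}$. If $m_c=n_c$, then $u_c\ge2$ and the rows span $\F^{m_c}$. Thus $A_c$ lies in no optimal $u_c$-anticode. Since the maximum ranks of the $A_i$ already add up to $r$, the anticode $\bigoplus_iA_i$ is not standard.
\end{proof}

\section{Stability of Optimal Anticodes}\label{S-Cons}

In this section $\F=\F_q$. The \textbf{defect} of $A\le\Pi$ is
\[
 \delta(A)=\max_{X\in A}\sum_{i=1}^tm_i\rk(X_i)-\dim(A).
\]
It is non-negative by \cite[Theorem~3.1]{CM}, and the spaces of defect zero are the ones classified in \cite{CM}. For $v\in\mU_{q+1}$ put
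\[
 \gamma(v)=\sum_{i=1}^t\Big(m_iv_i-\binom{v_i}2\Big)-\min\{m_i\mid v_i>0\}-2,
\]
and let $\gamma$ be the least of these numbers, with $\gamma=\infty$ if $N\le q$.

\begin{corollary}\label{C-Defect}
If $\delta(A)<\gamma$, then some $X\in A$ has $\rk(X_i)=\maxrk(\pi_i(\oA))$ for all $i$. Consequently $A$ has codimension $\delta(A)-\sum_i\delta(\pi_i(A))$ in $\bigoplus_i\pi_i(A)$. If $\gamma$ is finite, the first assertion fails for some space of defect $\gamma$.
\end{corollary}

\begin{proof}
If there is no such $X$, then Theorem~\ref{T-Tech}(a) applies by \eqref{e-generic}. Choosing $c$ with $v_c>0$ and $m_c$ minimal, we get
\[
 \delta(A)\ge\sum_im_ik_i-m_c-\varphi(k-v,v)=\gamma(v).
\]
If $X$ exists, then $\delta(A)=\sum_im_i\maxrk(\pi_i(A))-\dim(A)$, which gives the codimension. Finally, the space $A(0,v)$ of Example~\ref{E-Ext} contains no such $X$ and has defect at most $\gamma(v)$.
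\end{proof}

With $c$ as in this proof we have
\[
 \gamma(v)=q-2+\sum(m_i-l),
\]
where the sum runs over the pairs $(i,l)\ne(c,1)$ with $1\le l\le v_i$. Hence $\gamma(v)\ge1$, unless $q=2$ and $v$ is supported on three blocks of size $1\times1$. This exception is the binary Hamming summand in \cite[Theorem~3.1]{BGR}. That summand need not split into coordinates, but it can still be separated from the other blocks.

\begin{proposition}\label{P-Ham}
Suppose that $m_s>m_{s+1}=1$. Let $\Pi'$ be the sum of the first $s$ blocks, and let $N'=n_1+\cdots+n_s\le r$. Every linear $r$-anticode $A$ with $\dim(A)\ge K_r-m_s+2$ lies in $\Pi'\oplus A^{\sf h}$, where $A^{\sf h}\le\F^{t-s}$ is an $(r-N')$-anticode in the Hamming metric.
\end{proposition}

\begin{proof}
Let $A^{\sf h}$ be the projection of $A$ onto the last $t-s$ blocks, let $w$ be its maximum weight, and let $e$ be the codimension of $A\cap\Pi'$ in $\Pi'$. Since $K_r=\dim(\Pi')+r-N'$, we have
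\[
 w\ge\dim(A^{\sf h})\ge r-N'+e-m_s+2.
\]
Apply Lemma~\ref{L-Coset} in $\Pi'$ to the elements of $A$ that project to a fixed word of weight $w$. One of them has sum-rank at least $N'-\lfloor e/m_s\rfloor+w$, so $w\le r-N'+\lfloor e/m_s\rfloor$. Together these give $e-\lfloor e/m_s\rfloor\le m_s-2$. Hence $e<m_s$ and $w\le r-N'$.
\end{proof}

\begin{remark}
The classification in \cite{BGR} is the case $\dim(A)=K_r$ of the above. Indeed, $H_r<K_r$ always holds. For $(u,v)\in\mV_r$, comparison with the profile $u+v-e_c\in\mU_r$ shows that $\varphi(u,v)\le K_r-\gamma(v)$. If $L_r<K_r$, then optimal anticodes are standard by Theorem~\ref{T-Main}(c), and hence are direct sums of optimal anticodes. Otherwise $q=2$ and some profile attaining $K_r$ uses a $1\times1$ block. Then either all blocks are $1\times1$, or $r\ge N'$ and Proposition~\ref{P-Ham} applies.
\end{remark}

\begin{example}
\begin{enumerate}
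\item Let $\Pi$ consist of seven $2\times2$ blocks and let $r=8$. Then $K_8=16$ and $H_8=-\infty$. Every linear $8$-anticode of dimension greater than $L_8$ lies in an optimal one, and $L_8$ cannot be replaced by a smaller number. Its values are
\[
\begin{array}{c|ccccccc}
 q&2&3&4&5&7&8&\ge9\\\hline
 L_8&15&14&12&11&8&6&-\infty
\end{array}
\]
\item Let $\Pi=\F_2^{3\times3}\oplus\F_2^{3\times3}$ and $r=5$. Then $K_5=15$, $L_5=14$ and $S_5=12$. So there are non-absolute anticodes of dimension $14$, but every anticode of dimension at least $13$ splits.
\item Let $t=1$ and $q\le r<n\le m$. A space of matrices of rank at most $r$ in $\F_q^{n\times m}$ keeps this property over every extension field as soon as its dimension exceeds
\[
 m(r-q)+\binom{q+1}2+2,
\]
and this bound is best possible. For $n=m=r+1=q+1$ and $q=2,3$ it equals $5$ and $8$, the dimensions of the exceptional spaces in \cite{Mes} and \cite{dSP2}.
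\end{enumerate}
\end{example}

Theorem~\ref{T-Main} determines the three thresholds but does not describe all anticodes that attain them. We do not know a classification of the non-split anticodes of dimension $S_r$ or of the non-absolute ones of dimension $L_r$.

\begin{thebibliography}{99}

\bibitem{Alon} N.~Alon. Combinatorial Nullstellensatz. \emph{Combin. Probab. Comput.}, 8:7--29, 1999.

\bibitem{Atk} M.~D. Atkinson. Spaces of matrices with several zero eigenvalues. \emph{Bull. London Math. Soc.}, 12:89--95, 1980.

\bibitem{AL} M.~D. Atkinson and S.~Lloyd. Large spaces of matrices of bounded rank. \emph{Quart. J. Math. Oxford}, 31:253--262, 1980.

\bibitem{Bea} L.~B. Beasley. Null spaces of spaces of matrices of bounded rank. In \emph{Current Trends in Matrix Theory}, pages 45--50. Elsevier, 1987.

\bibitem{BC} R.~A. Brualdi and K.~L. Chavey. Linear spaces of Toeplitz and nilpotent matrices. \emph{J. Combin. Theory Ser. A}, 63:65--78, 1993.

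\bibitem{BGR} E.~Byrne, H.~Gluesing-Luerssen, and A.~Ravagnani. Anticodes in the sum-rank metric. arXiv:2012.13706.

\bibitem{CM} E.~Camps Moreno, E.~Gorla, C.~Landolina, E.~Lorenzo Garc\'ia, U.~Mart\'inez-Pe\~nas, and F.~Salizzoni. Optimal anticodes, MSRD codes, and generalized weights in the sum-rank metric. arXiv:2107.13611.

\bibitem{dSP0} C.~de Seguins Pazzis. The affine preservers of non-singular matrices. \emph{Arch. Math.}, 95:333--342, 2010.

\bibitem{dSP1} C.~de Seguins Pazzis. The classification of large spaces of matrices with bounded rank. arXiv:1004.0298.

\bibitem{dSP2} C.~de Seguins Pazzis. Large spaces of bounded rank matrices revisited. arXiv:1507.05375.

\bibitem{Dra} J.~Draisma. Small maximal spaces of non-invertible matrices. arXiv:math/0407240.

\bibitem{DKK} J.~Draisma, H.~Kraft, and J.~Kuttler. Nilpotent subspaces of maximal dimension in semi-simple Lie algebras. \emph{Compos. Math.}, 142:464--476, 2006.

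\bibitem{Mes} R.~Meshulam. On the maximal rank in a subspace of matrices. \emph{Quart. J. Math. Oxford}, 36:225--229, 1985.

\bibitem{Rav} A.~Ravagnani. Generalized weights: an anticode approach. \emph{J. Pure Appl. Algebra}, 220:1946--1962, 2016.

\end{thebibliography}

\end{document}
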